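\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\CN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}

\title{Unstable load balancing in large flexible service systems:\\ Steady-state deviations on the fluid scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a service system of size $r$ whose customer classes and server pools form a tree, operating under the Longest-Queue Freest-Server rule. Stolyar and Yudovina showed that its fluid model can be locally unstable and that, under further assumptions, the steady-state deviation from equilibrium is then of larger order than $\sqrt r$. We study how large it is.

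We obtain three results. (a) In the Halfin--Whitt regime, local instability alone implies that the stationary workload and the mean queue length are of order exactly $r$. Mean waiting times therefore do not vanish. (b) In every locally unstable underloaded system, the mean deviation is at least of order $r/\log r$. On an open set of parameters the deviation is of order $r$ with probability $1-e^{-cr}$, and the mean queue length is of order $r$. (c) An underloaded system can stay at distance of order $r$ from equilibrium even if it is locally stable, so that its diffusion limit is ergodic.
\end{abstract}

\section{Introduction}

In a large service system with several customer classes and server pools, a control rule should keep waiting short and spread the work evenly, preferably without knowing the arrival and service rates. When the allowed class--pool pairs form a tree, an obvious candidate is the \emph{Longest-Queue Freest-Server} rule (LQFS-LB), one of the rules analyzed by Gurvich and Whitt \cite{GW}. Over finite time intervals it keeps a system of size $r$ within $O(\sqrt r)$ of the optimal operating point.

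Stolyar and Yudovina \cite{SY} discovered that the steady state can be different. Near equilibrium the fluid model is a linear ODE, with matrix $A_u$ in underload and $A_c$ in critical load. Either matrix can be \emph{unstable}, by which we mean that it has an eigenvalue with positive real part. They proved that the diffusion-scaled stationary distributions escape to infinity in two situations. The first is underload, when $A_u$ is unstable and has no purely imaginary eigenvalue \cite[Theorem 6.2]{SY}. The second is the Halfin--Whitt regime, when $A_c$ is unstable and $(1,\dots,1)^\dagger$ is an eigenvector of $A_u$ \cite[Theorem 7.3]{SY}. These theorems give no rate of escape, and so leave open whether the instability has a serious cost.

We show that it does. In the Halfin--Whitt regime we find the exact order, with no additional hypothesis: whenever $A_c$ is unstable, the stationary workload and the mean queue length are of order $r$ (Theorem \ref{th-hw}). In underload, whenever $A_u$ is unstable, the mean deviation from equilibrium is at least $cr/\log r$, which is within a logarithm of the largest possible order. Moreover, the deviation exceeds $r^\alpha$ with asymptotic probability at least $2(1-\alpha)$, for $1/2<\alpha<1$ (Theorem \ref{th-under}). On an open set of parameters we prove more: a neighborhood of radius $cr$ has exponentially small probability, and the mean queue length is of order $r$ although the load is below one (Theorem \ref{th-fluid}). The exponential bound can hold even when $A_u$ is stable (Theorem \ref{th-stable}).

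One question remains open. We do not know whether the logarithm can be removed for \emph{every} unstable underloaded system. The difficulty is that fluid trajectories which leave the equilibrium might later return arbitrarily close to it.

The later work on this model that we know of concerns tightness. It has been proved for a priority rule in underload \cite{SY2,S1} and, in the Halfin--Whitt regime, for special networks \cite{S2,HAP1}. Hmedi, Arapostathis and Pang \cite{HAP2} show that on every tree with positive safety staffing some policy is tight on the diffusion scale. Perry and Whitt \cite{PW} found oscillating fluid limits for a different network, which contains a cycle and uses a threshold control. We know of no earlier lower bound for LQFS-LB beyond those of \cite{SY}.

Several of our tools have precedents. The Lyapunov function in Lemma \ref{lem-ssc} is a quadratic version of the one in \cite[Section 7.2]{SY}, and our drift arguments follow \cite{Hajek,ES}. Stability of longest-queue scheduling on trees is treated in \cite{BT}. Escape from an unstable point in logarithmic time is classical \cite{Kifer}, as are the use of a discounted noise integral to exclude convergence to such a point \cite{BD} and the comparison of exponential exit rates \cite{FW}. Lemma \ref{lem-trap} is a form of a known bifurcation of piecewise linear systems \cite{CFPRT}.

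Section \ref{sec-model} describes the model, and Section \ref{sec-prelim} contains estimates common to both regimes. Sections \ref{sec-under} and \ref{sec-fluid} treat underloaded systems. Section \ref{sec-hw}, which is independent of these two, treats the Halfin--Whitt regime.

\section{Model}\label{sec-model}

\subsection{The model; equilibrium point}

There are $I$ customer classes, indexed by $i$, and finitely many server pools, indexed by $j$. The allowed pairs $(ij)$ are the edges of a tree. We write $\mathcal S(i)$ and $\mathcal C(j)$ for the sets of neighbors of $i$ and $j$, and sums over pairs run over edges. In the $r$th system, pool $j$ has $r\beta_j$ servers, where $r\to\infty$ through values for which these are integers. Class $i$ arrivals are Poisson with rate $\lambda_i^r$. Service of class $i$ in pool $j$ is exponential with rate $\mu_{ij}>0$. There is no preemption and no abandonment.

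As in \cite{SY} we assume complete resource pooling: there are $\rho\in(0,1]$ and an \emph{equilibrium point} $\psi^*=(\psi^*_{ij})$, with positive entries, such that
\begin{equation}\label{eq-crp}
\sum_j\mu_{ij}\psi^*_{ij}=\lambda_i,\qquad \sum_i\psi^*_{ij}=\rho\beta_j .
\end{equation}
Let $\nu_i,a_j>0$ be determined by $\nu_i\mu_{ij}=a_j$ and $\sum_ja_j\beta_j=1$. Then $\nu^\dagger\lambda=\rho$, where $\dagger$ denotes transposition. In \emph{underload}, $\rho<1$ and $\lambda^r=r\lambda$. In the \emph{Halfin--Whitt regime}, $\rho=1$ and $\lambda^r=r\lambda+\sqrt r\,l$, with $\vartheta:=-\nu^\dagger l>0$.

We often use \emph{leaf elimination}: a vector $(y_{ij})$ is a linear function of the sums $\sum_iy_{ij}$ together with either the sums $\sum_jy_{ij}$ or the sums $\sum_j\mu_{ij}y_{ij}$.

\subsection{The LQFS-LB rule}

Let $\Psi_{ij}$ be the number of class $i$ customers in service in pool $j$, let $\Psi_j=\sum_i\Psi_{ij}$, and let $Q_i$ be the number waiting in queue $i$. We suppress the index $r$. An arriving customer who can be served at once goes to a pool $j\in\mathcal S(i)$ with the smallest $\Psi_j/\beta_j$. A server of pool $j$ that becomes free takes a customer from a longest nonempty queue in $\mathcal C(j)$, if there is one. Ties are broken by any Markovian rule. The state $S=(\Psi,Q)$ is a Markov chain, with generator $\CL$, and it satisfies $Q_i(r\beta_j-\Psi_j)=0$ on every edge.

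\subsection{Basic notation}

Unless an initial state is specified, $\BP$ and $\BE$ refer to the stationary process, with time set $\BR$ (see Lemma \ref{lem-upper}). Positive constants $c,C$ do not depend on $r$ or on the state, and may change from line to line. All assertions are for large $r$. Put $\bar\beta=\sum_j\beta_j$ and $\one=(1,\dots,1)^\dagger\in\BR^I$, and let
\[
D=|\Psi-r\psi^*|,\qquad Y_i=Q_i+\sum_j(\Psi_{ij}-r\psi^*_{ij}),\qquad W=\nu^\dagger Y,\qquad Z=\sum_ja_j(r\beta_j-\Psi_j).
\]
These are the deviation from equilibrium, the centered class populations, the centered workload and the weighted idleness. We have
\begin{equation}\label{eq-work}
\CL W=Z-(r-\nu^\dagger\lambda^r).
\end{equation}
Let $\CM(t)=Y(t)-Y(0)-\int_0^t\CL Y\,du$. This martingale has unit jumps, and the total transition rate is at most $Cr$. Hence, from any state,
\begin{equation}\label{eq-mart}
\BP\Bigl\{\sup_{t\le T}|\CM(t)|>d\Bigr\}\le C\exp\bigl(-cd^2/(rT+d)\bigr).
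\end{equation}

Following \cite{SY}, define linear maps $M$ and $A_u$ on $\BR^I$ by
\[
\sum_j(My)_{ij}=y_i,\qquad \sum_i(My)_{ij}=\frac{\beta_j}{\bar\beta}\one^\dagger y,\qquad (A_uy)_i=-\sum_j\mu_{ij}(My)_{ij}.
\]
Let $A_c=\pi A_u$, where $\pi$ is the orthogonal projection along $\one$. The definitions give $\nu^\dagger A_u=-\one^\dagger/\bar\beta$. The matrix $A_u$ depends only on $(\beta,\mu)$, and it is nonsingular \cite[Lemma 3.3]{SY}. We put $b=-A_u\one/I$.

\section{Preliminary estimates}\label{sec-prelim}

\subsection{State space collapse}

Let $u_j=\Psi_j/\beta_j-r\le0$. Define the \emph{imbalance} $\Delta$, and the excess $\xi$ of waiting customers over idle servers, by
\begin{gather*}
\Delta=(\max_iQ_i-\min_iQ_i)+(\max_ju_j-\min_ju_j),\\
\xi=\sum_iQ_i+\sum_j\beta_ju_j=\one^\dagger Y-(1-\rho)\bar\beta r .
\end{gather*}
Assign a level to each vertex of the tree, and define a balanced level $\bar p$, by
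\[
p_i=Q_i+\min_{j\in\mathcal S(i)}u_j,\qquad p_j=u_j+\max_{i\in\mathcal C(j)}Q_i,\qquad \bar p=\xi^+/I-\xi^-/\bar\beta .
\]
On every edge, $p_i\le p_j$ and $Q_iu_j=0$. The largest vertex level $p_{\max}$ is $\max Q_i$ if some customer waits, and $\max u_j$ otherwise. The smallest, $p_{\min}$, is $\min u_j$ if some server is idle, and $\min Q_i$ otherwise. If there are both waiting customers and idle servers, then some $Q_i$ and some $u_j$ vanish. So in all cases
\[
\Delta=p_{\max}-p_{\min},\qquad p_{\min}^+\le Q_i\le p_{\max}^+,\qquad -p_{\min}^-\le u_j\le-p_{\max}^- .
\]
Summing the inequalities gives $p_{\min}\le\bar p\le p_{\max}$. Hence $Q_i=\xi^+/I+O(\Delta)$ and $u_j=-\xi^-/\bar\beta+O(\Delta)$. By leaf elimination,
\begin{equation}\label{eq-psi}
\Psi-r\psi^*=M(Y-\xi^+\one/I)+O(\Delta),
\end{equation}
and therefore
\begin{equation}\label{eq-Y}
dY=(\lambda^r-r\lambda+A_uY+b\,\xi^++H)\,dt+d\CM,\qquad |H|\le C\Delta .
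\end{equation}

\begin{lemma}\label{lem-ssc}
There is $\eps_0>0$ with the following property. Let $\tau=\inf\{t\ge0:D(t)>\eps_0r\}$. For every initial state and all $T,d\ge0$, with probability at least $1-C(1+rT)e^{-cd}$,
\[
\Delta(t)\le d+(C\Delta(0)-crt)^+\qquad\text{for all }t\le T\wedge\tau .
\]
\end{lemma}

\begin{proof}
Consider
\begin{align*}
U&=\sum_iQ_i^2+\sum_j\beta_ju_j^2-(\xi^+)^2/I-(\xi^-)^2/\bar\beta\\
&=\sum_i(Q_i-\bar p^+)^2+\sum_j\beta_j(u_j+\bar p^-)^2+2\bar p^+\sum_j\beta_j|u_j|+2\bar p^-\sum_iQ_i .
\end{align*}
The last two terms vanish unless $p_{\min}<0<p_{\max}$, and in that case they are $O(\Delta^2)$. Thus $c\Delta^2\le U\le C\Delta^2$. A class $i$ arrival changes $U$ by $2(p_i-\bar p)+O(1)$. A service completion in pool $j$ changes it by $-2(p_j-\bar p)+O(1)$. By \eqref{eq-crp},
\[
\CL U=-2r\sum_{ij}\mu_{ij}\psi^*_{ij}(p_j-p_i)+O\bigl((D+\sqrt r)\Delta+r\bigr).
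\]
Since the tree is connected, $\sum_{ij}(p_j-p_i)\ge\Delta$. For small $\eps_0$ we get $\CL U\le-cr\Delta+Cr$ on $\{D\le\eps_0r\}$.

The function $G=\sqrt{1+U}$ has bounded jumps, and $\CL G\le\CL U/(2G)$ by concavity. So for small $\theta>0$ we have $\CL e^{\theta G}\le-c\theta re^{\theta G}+Cr$ on $\{D\le\eps_0r\}$. With this $c$, the process
\[
\Phi(t)=\exp\bigl(\theta G(t)-\theta(G(0)-crt)^+\bigr)
\]
starts at $1$ and has drift at most $Cr$ until $\tau$. By optional stopping, it reaches $e^{\theta d}$ by time $T\wedge\tau$ with probability at most $(1+CrT)e^{-\theta d}$. As $G$ is comparable to $1+\Delta$, the lemma follows.
\end{proof}

\subsection{Stationary distributions; an upper bound}

\begin{lemma}\label{lem-upper}
In both regimes the chain has a unique stationary distribution, with $\BE|Q|\le Cr^2/(r-\nu^\dagger\lambda^r)$ and $\BE Z=r-\nu^\dagger\lambda^r$. In the Halfin--Whitt regime, $\BE(W-Cr)^+\le C\sqrt r$.
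\end{lemma}

\begin{proof}
We use the standard fact that if $f,g,h\ge0$ and $\CL f\le h-g$, then $\BE g\le\BE h$ (apply \cite[Theorem 14.3.7]{MT} to the uniformized chain).

Let $Q^*_j=\max_{i\in\mathcal C(j)}Q_i$. Let $m$ be either $0$ or the weighted mean $\bar Q=\nu^\dagger Q/\nu^\dagger\one$, and put
\[
V=\frac12\sum_i\nu_i(Q_i-m)^2+\sum_{ij}(Q_j^*-m)\nu_i\Psi_{ij}.
\]
Up to an error $O(r)$, a class $i$ arrival changes $V$ by $\nu_i(Q_i-m)$. This is so even if it enters service in some pool $j$, since then $Q_j^*=Q_i=0$. Up to the same error, a class $i$ departure from pool $j$ changes $V$ by $-\nu_i(Q_j^*-m)$. Indeed, the customer who takes its place, if any, comes from a queue of length $Q_j^*$, so its contributions to the two sums cancel. Also $\Psi_j(Q_j^*-m)\ge r\beta_j(Q_j^*-m)$, because $Q^*_j=0$ when pool $j$ is not full.

Choose $\kappa_{ij}$ with $\sum_j\kappa_{ij}=\nu_i\lambda_i^r$ and $\sum_i\kappa_{ij}=a_j\beta_j\nu^\dagger\lambda^r$. Then $\kappa_{ij}=ra_j\psi^*_{ij}+O(\sqrt r)\ge cr$, and we obtain
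\[
\CL V\le-\sum_{ij}\kappa_{ij}(Q_j^*-Q_i)-(r-\nu^\dagger\lambda^r)\sum_ja_j\beta_j(Q_j^*-m)+Cr^2 .
\]
Take $m=0$. The empty state is accessible from every state, so Foster's criterion gives a unique stationary distribution. The bound on $\BE|Q|$ follows, and \eqref{eq-work} then gives $\BE Z$.

In the Halfin--Whitt regime take $m=\bar Q$, and write $\Delta_Q=\max Q_i-\min Q_i$. By connectedness, $\CL V\le-cr\Delta_Q+Cr^2$. For large $C_0$, the function $G=(V+C_0r^2)^{1/2}$ is comparable to $\Delta_Q+r$ and has bounded jumps. It satisfies $\CL G\le-cr$ when $G\ge Kr$, for a large constant $K$. Taking $f=((G-Kr)^+)^2$ gives $\BE(G-Kr)^+\le C$. If $Z>0$, some queue is empty, and so $W\le C_1G$ for a constant $C_1$. Since $Z\le r$, the function $f=((W-C_1Kr)^+)^2$ satisfies
\[
\CL f\le-2\vartheta\sqrt r\,(W-C_1Kr)^++Cr(G-Kr)^++Cr .
\]
This proves the last assertion.
\end{proof}

\subsection{The noise in an unstable direction}

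Fix a complex vector $v\ne0$ and a complex number $s$ with $\gamma=\Real s>0$, and put
\begin{equation}\label{eq-N}
N(t)=r^{-1/2}\int_0^te^{-su}\,v^\dagger d\CM(u).
\end{equation}

\begin{lemma}\label{lem-noise}
Let $\kappa(\eta)$ be the supremum of $\BP\{|N(\infty)-a|\le\eta\}$ over all large $r$, all initial states and all $a\in\mathbb C$. Then $\kappa(\eta)\to0$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
Each class has arrival rate at least $cr$, and the total transition rate is at most $Cr$. By the isometry and Burkholder's inequality, uniformly in $L\ge1$,
\[
\BE|N(L)|^2\ge c,\qquad\BE|N(L)|^4\le C,\qquad\BE|N(\infty)-N(L)|^2\le Ce^{-2\gamma L}.
\]
Since $\BE N(L)=0$, the Paley--Zygmund inequality gives $c_0,p>0$ such that $\BP\{|N(L)-a|\ge2c_0\}\ge p$ for all $a$ and $L\ge1$. Let $\eta\le c_0$. On this event, $|N(\infty)-a|\le\eta$ requires $|N(\infty)-N(L)|\ge c_0$. On its complement we apply the Markov property at time $L$. This gives
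\[
\kappa(\eta)\le(1-p)\kappa(\eta e^{\gamma L})+Ce^{-2\gamma L}.
\]
Let $\eta\downarrow0$, and then $L\to\infty$.
\end{proof}

\section{Underloaded system: Bounds for all unstable parameters}\label{sec-under}

\begin{theorem}\label{th-under}
Suppose that $\rho<1$ and $A_u$ is unstable. Then:
\begin{enumerate}
\item[(i)] $\BP\{D\ge cr\}\ge c/\log r$ for some $c>0$. In particular, $\BE D\ge c^2r/\log r$.
\item[(ii)] $\limsup_{r\to\infty}\BP\{D\le r^\alpha\}\le2\alpha-1$ for every $\alpha\in(1/2,1)$.
\end{enumerate}
\end{theorem}

Letting $\alpha\downarrow1/2$ in (ii) recovers \cite[Theorem 6.2]{SY}, without the assumption on imaginary eigenvalues. We first prove a growth estimate. Let $s$ be an eigenvalue of $A_u$ with the largest real part $\gamma$, let $v^\dagger A_u=sv^\dagger$ with $v\neq0$, and put $\ell=\gamma^{-1}\log r$. Let $\sigma$ be the first time at which $D>\eps_0r$ or some pool is full.

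\begin{lemma}\label{lem-growth}
Uniformly in the initial state, with probability $1-o(1)$,
\[
D(t)\ge\sqrt r\,e^{\gamma t}/\log^2r\qquad\text{for all }t\in[\sqrt\ell,\ell]\text{ with }t<\sigma,
\]
and consequently $\sigma\le\ell$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Before $\sigma$ there are no queues, so $\xi^+=0$, $\Delta\le r$ and $|Y|\le CD$. By Lemma \ref{lem-ssc} there is a constant $t_0$ such that, with probability $1-o(1)$, $\Delta\le\log^2r$ on $[t_0,\sigma\wedge\ell]$. On this interval \eqref{eq-Y} gives
\[
e^{-st}v^\dagger Y(t)=e^{-st_0}v^\dagger Y(t_0)+\sqrt r\,(N(t)-N(t_0))+O(\log^2r).
\]
By Lemma \ref{lem-noise} applied at time $t_0$, and by Doob's inequality, with probability $1-o(1)$
\[
\bigl|r^{-1/2}e^{-st_0}v^\dagger Y(t_0)+N(\infty)-N(t_0)\bigr|\ge\frac3{\log r},\qquad\sup_{t\ge\sqrt\ell}|N(\infty)-N(t)|\le\frac1{\log r}.
\]
The lower bound follows. It cannot hold at $t=\ell$, because $D\le Cr$.
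\end{proof}

\begin{proof}[Proof of Theorem \ref{th-under}]
Since $\rho<1$, there is $\eps_1>0$ such that always $D(\sigma)\ge\eps_1r$.

(i) With probability $1-o(1)$ we have $\sigma\le\ell$ and, since transitions occur at rate at most $Cr$, $D$ then stays above $\eps_1r/2$ for a time $c$. By stationarity, $(\ell+c)\BP\{D\ge\eps_1r/2\}\ge c/2$.

(ii) Fix $\eta\in(0,1-\alpha)$, and call $t$ a \emph{visit} if $D(t)\le r^\alpha$. Start from any state for which $0$ is a visit. By Lemmas \ref{lem-ssc} and \ref{lem-growth} and \eqref{eq-mart}, with probability $1-o(1)$ we have $\sigma\le\ell$ and $\Delta+|\CM|\le Cr^\alpha$ on $[0,\sigma]$. Now $\|e^{A_ut}\|\le C(1+t)^Ie^{\gamma t}$, so \eqref{eq-psi} and \eqref{eq-Y} give
\[
\eps_1r\le D(\sigma)\le(\log r)^Ce^{\gamma(\sigma-t)}(D(t)+r^\alpha),\qquad t\le\sigma .
\]
Thus every visit $t\le\sigma$, including $t=0$, satisfies $\sigma-t\ge(1-\alpha-\eta)\ell$. By Lemma \ref{lem-growth} it also satisfies $t\le(\alpha-\frac12+\eta)\ell$.

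It follows that the visits in $[0,\ell/2]$ have total length at most $(\alpha-\frac12+\eta)\ell$. If $\sigma\ge\ell/2$, this is the second property. Otherwise the first property gives a subinterval of length $(1-\alpha-\eta)\ell$ without visits. Apply this to the stationary process at its first visit in $[0,\ell/2]$, using the strong Markov property. We get $\frac\ell2\BP\{D\le r^\alpha\}\le(\alpha-\frac12+\eta+o(1))\ell$, and $\eta$ is arbitrary.
\end{proof}

\section{Underloaded system: Evanescence on the fluid scale}\label{sec-fluid}

\subsection{An open set of unstable systems}

Call $(\beta,\mu)$ a \emph{supercritical point} if the following two conditions hold. First, $A_u$ has simple eigenvalues $\pm\mathrm i\omega$, with $\omega>0$, and all its other eigenvalues have negative real part. Second, the residue of $\one^\dagger(s-A_u)^{-1}\one$ at $s=\mathrm i\omega$ has negative imaginary part.

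\begin{theorem}\label{th-fluid}
Let $(\beta,\mu)$ be sufficiently close to a supercritical point, with $A_u$ unstable. Fix positive $\psi^\circ_{ij}$ with $\sum_i\psi^\circ_{ij}=\beta_j$. For every $\rho<1$ sufficiently close to $1$ there is $c>0$ such that the system with $\psi^*=\rho\psi^\circ$ satisfies
\[
\BP\{D\le cr\}\le e^{-cr},\qquad\BE|Q|\ge cr .
\]
\end{theorem}

\noindent\emph{Example.} Take the path $1-A-2-B-3-C-4$ of \cite[Section 5]{SY}, with classes $A,B,C$. Choose $\beta=(145,9,1,1)$, $\mu_{A1}=\mu_{B2}=\mu_{C3}=1$ and $\mu_{A2}=\mu_{B3}=\mu_{C4}=m$. Then
\[
A_u=\begin{pmatrix}-m&0&0\\1-m&-m&0\\0&0&-1\end{pmatrix}+\frac{m-1}{156}\begin{pmatrix}145\\154\\-1\end{pmatrix}\one^\dagger ,
\]
with eigenvalues $-(m+5)/6$ and $(m-27\pm5(m-1)\mathrm i)/26$. For $m=27$,
\[
\one^\dagger(s-A_u)^{-1}\one=\frac{3s^2+84s+757}{(s^2+25)(s+16/3)},
\]
and the residue at $5\mathrm i$ is $-(405+1986\,\mathrm i)/185$. So the theorem applies for $m$ slightly above $27$, and for all nearby parameters.

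\medskip
Put $\delta=1-\rho$ and $x=Y/(\delta\bar\beta r)$, so that $\xi=\delta\bar\beta r(\one^\dagger x-1)$. Without $H$ and $\CM$, equation \eqref{eq-Y} becomes
\begin{equation}\label{eq-ode}
\dot x=A_ux+bq,\qquad q=(\one^\dagger x-1)^+ .
\end{equation}
We will find a region, not containing the origin, which traps this ODE.

Let $s=\gamma+\mathrm i\omega$, with $\omega>0$, be the eigenvalue near the imaginary axis, and let $T=2\pi/\omega$. Since the residue is nonzero, we can choose right and left eigenvectors $g,v$ with $\one^\dagger g=v^\dagger g=1$. The residue is then $v^\dagger\one$. Write $x=\Real(zg)+y$, where $z=2v^\dagger x$ and $y$ lies in the invariant subspace of the other eigenvalues. On this subspace use the norm $\|y\|=\sqrt I\sup_{t\ge0}e^{kt}|e^{A_ut}y|$, with a small fixed $k>0$. Then $|\one^\dagger y|\le\|y\|$ and $\|e^{A_ut}y\|\le e^{-kt}\|y\|$. Define
\[
\CR_0=\{x:|z|\le1+h,\ \|y\|\le h/4\},\qquad\CR_1=\CR_0\cap\{|z|\ge1/2\}.
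\]

\begin{lemma}\label{lem-trap}
There is $h>0$ such that the following holds for all parameters near the supercritical point with $0<\gamma\le h^2$. The time-$T$ map of \eqref{eq-ode} sends each of $\CR_0,\CR_1$ into its own interior. Solutions starting in $\CR_0\setminus\CR_1$ satisfy $\one^\dagger x\le3/4$ on $[0,T]$.
\end{lemma}

\begin{proof}
The constants here are uniform in the parameters and in small $h$. Let $x(0)\in\CR_0$ and $q_0(t)=(\one^\dagger e^{A_ut}x(0)-1)^+$. On $[0,T]$, both $|x(t)-e^{A_ut}x(0)|$ and $|q(t)-q_0(t)|$ are at most $C\int_0^tq$. By Gronwall's inequality, $\int_0^Tq$ and $\int_0^Tq_0$ are comparable. We have
\[
\bigl|\one^\dagger e^{A_ut}x(0)-e^{\gamma t}|z(0)|\cos(\omega t+\arg z(0))\bigr|\le h/4 .
\]
Hence $\int_0^Tq\le Ch^{3/2}$, and $\int_0^Tq\ge ch^{3/2}$ if $|z(0)|\ge1+h/2$. For small $h$ it follows that $\|y(T)\|\le e^{-kT}h/4+Ch^{3/2}<h/4$, and that $|z|\le1+2h$ and $\|y\|\le h$ on $[0,T]$.

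Next, $\dot z=sz+2(v^\dagger b)q$. By supercriticality, $v^\dagger b=-s\,v^\dagger\one/I$ has real part at most $-c$. When $q>0$ we have $\Real z\ge1-h$, so $\arg z=O(\sqrt h)$. Therefore $\frac d{dt}|z|\le\gamma|z|-cq$, and
\[
|z(T)|\le|z(0)|+Ch^2-c\int_0^Tq .
\]
This is less than $1+h$, whether or not $|z(0)|\ge1+h/2$.

Finally, if $|z(0)|\le3/4$, then $q=0$ and $|z(t)|=e^{\gamma t}|z(0)|$ on $[0,T]$. Otherwise $|z(T)|\ge3/4-Ch^{3/2}$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-fluid}]
The constants in Lemma \ref{lem-ssc}, \eqref{eq-psi} and \eqref{eq-Y} can be taken independent of $\delta\in(0,1/2]$. In particular, $D\le C(\delta r|x|+\Delta)$.

\emph{Step 1: Trapping.} Fix a small $\delta$, and then a small $\eta>0$. For $k=0,1$ let $\CG_k$ be the set of states with $x\in\CR_k$ and $\Delta\le\eta r$. Start in $\CG_k$. By \eqref{eq-mart} and Lemma \ref{lem-ssc} with $d=\eta r$, outside an event of exponentially small probability we have $|\CM|+\Delta\le C\eta r$ on $[0,T\wedge\tau]$, and $\Delta(T)\le\eta r$ if $\tau\ge T$. By Gronwall's inequality, $x$ then stays within $C\eta/\delta$ of the solution of \eqref{eq-ode} until $T\wedge\tau$. So $D\le C\delta r<\eps_0r$ until that time. By Lemma \ref{lem-trap} and compactness, there is $c_1>0$ such that
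\begin{equation}\label{eq-trap}
\BP\{\tau>T,\ S(T)\in\CG_k\mid S(0)\}\ge1-e^{-c_1r}\qquad\text{for }S(0)\in\CG_k .
\end{equation}
If $S(0)\in\CG_0\setminus\CG_1$, then on the same event $\xi\le-\delta\bar\beta r/5$ throughout $[0,T]$, so no pool is full.

\emph{Step 2: The exponential bound.} Let $\CN=\CG_0\setminus\CG_1$ and $n=\lceil\ell/T\rceil$. Start in $\CN$. By Step 1, with probability $1-o(1)$ either $S(nT)\in\CG_1$ or $\sigma>nT$. By Lemma \ref{lem-growth}, the second alternative has probability $o(1)$. By stationarity,
\begin{equation}\label{eq-flux}
\begin{split}
\tfrac12\BP\{S\in\CN\}&\le\BP\{S(0)\notin\CG_1,\ S(nT)\in\CG_1\}\\
&=\BP\{S(0)\in\CG_1,\ S(nT)\notin\CG_1\}\le ne^{-c_1r}.
\end{split}
\end{equation}
For small $c$, the set $\CN$ contains $\{D\le cr\}$.

\emph{Step 3: Queues.} The matrix $A_u$ has no imaginary eigenvalue. Solving \eqref{eq-Y} from the past in the stable directions and from the future in the unstable ones, we get for the stationary process
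\[
Y(0)=\int_{\BR}\Gamma(t)\bigl[(b\xi^++H)\,dt+d\CM\bigr],\qquad\|\Gamma(t)\|\le Ce^{-c|t|}.
\]
Also $\xi^++\Delta\le C(|Q|+Z)$ and $\BE Z=\delta r$. Suppose that $\BE|Q|=o(r)$ along a subsequence. Then $\BE(|Y|+\Delta)\le C\delta r$, with $C$ independent of $\delta$. Along a further subsequence, $S/r$ converges in law to a stationary process with Lipschitz paths and no queues. For the rest of this step $x,\Delta,D$ denote the limits of $x,\Delta/r,D/r$. Then $\one^\dagger x\le1$ at all times, and $|x(0)|+\Delta(0)/\delta\le C$ with probability at least $1/2$.

Work on this event, with $\delta$ small. By Lemma \ref{lem-ssc} and \eqref{eq-Y}, $|x(1)|\le C$, and from time $1$ on we have $\Delta=0$ and $\dot x=A_ux$ for as long as $|x|\le c/\delta$. During this time $\|y\|\le C$, and hence $\Real z\le C$. As $z$ turns once around the origin in each period $T$, also $|z|\le C$. So for small $\delta$ the level $c/\delta$ is never reached, which forces $z(1)=0$. Thus $D(t)\to0$ with probability at least $1/2$. This contradicts Step 2.
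\end{proof}

\subsection{Evanescence in a locally stable system}

\begin{theorem}\label{th-stable}
There is an underloaded system such that all eigenvalues of $A_u$ have negative real part, and yet $\BP\{D\le cr\}\le e^{-cr}$ for some $c>0$.
\end{theorem}

The diffusion limit of this system is an ergodic Ornstein--Uhlenbeck process \cite[Theorem 6.1]{SY}, but it does not describe the steady state.

\begin{proof}
\emph{Step 1: Construction.} Take a system from the example for which Theorem \ref{th-fluid} holds. Add a pool $0$, a class $E$ served by pools $0$ and $1$, and a class $F$ served only by pool $0$. All new service rates are $1$. For small $\eps>0$, define the new equilibrium point $\tilde\psi$ by
\[
\tilde\psi_{E0}=\tilde\psi_{E1}=\eps,\qquad\tilde\psi_{F0}=\rho\beta_0-\eps,\qquad\tilde\psi_{A1}=\psi^*_{A1}-\eps,
\]
with the other entries unchanged. Define the arrival rates by \eqref{eq-crp}.

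Root the tree at pool $0$. As $\beta_0\to\infty$, the new map $M$ converges to a map whose sums over each pool $j\ne0$ vanish. For this limit, $(My)_{ij}$ is a combination of coordinates of classes below $i$, plus $y_i$ if $j$ is the parent of $i$. So the new $A_u$ converges to a triangular matrix with negative diagonal. Fix an integer $\beta_0$ so large that all its eigenvalues have negative real part. This choice does not depend on $\eps$.

\emph{Step 2: The trap persists.} From now on $Y,D,\Delta,\xi,x,v$ refer to the old classes, the old pools and the old $\psi^*$, except that $\Psi_1$ also counts class $E$. Let $X_E,X_F$ be the populations of the new classes, and let $B=X_E+|X_F-r\rho\beta_0|$. Take $\eta$ small and $\eps\le\eta(1-e^{-T})/6$. While $B\le2\eta r$, pool $0$ has idle servers, so $X_E$ and $X_F$ evolve as $M/M/\infty$ queues.

Let $\tau$ also stop when $B>2\eta r$. Lemma \ref{lem-ssc} still holds, because the changes add only $O(\eta r(1+\Delta))$ to $\CL U$. Equations \eqref{eq-psi} and \eqref{eq-Y}, and the relation between $\xi$ and $x$, acquire errors $O(X_E+\eps r)$. Add the condition $B\le\eta r$ to the definition of $\CG_k$. Until $\tau$, the two $M/M/\infty$ queues satisfy $B(t)\le e^{-t}B(0)+3\eps r$ up to martingale terms. So the proof of \eqref{eq-trap}, and of the sentence after it, goes through with $c_1$ \emph{independent of $\eps$}.

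\emph{Step 3: Leaving the equilibrium.} Choose an old class $i$ with $v_i\ne0$. Let $\CN_0=\{|\Psi-r\tilde\psi|\le\eps r\}$. Let $\CN$ be the set of states reached from $\CN_0$ by $\lceil K\eps r\rceil$ consecutive class $i$ arrivals. If $K\geq1$ and $K\eps$ is small, then $\CN\subset\CG_0\setminus\CG_1$, and on $\CN$
\[
|v^\dagger Y|\ge(|v_i|K-C)\eps r,\qquad\Delta\le CK\eps r,\qquad X_E\le C\eps r .
\]
Start in $\CN$ and fix $n$. With probability $1-o(1)$, either $S(nT)\in\CG_1$, or else $S(nT)\in\CG_0$ and on $[0,nT]$ we have $\xi<0$, $X_E\le C\eps r$, $\CM=o(r)$ and $\int\Delta\,dt\le CK^2\eps^2r$. In the second case \eqref{eq-Y} gives
\[
e^{-\gamma nT}|v^\dagger Y(nT)|\ge(|v_i|K-C-CK^2\eps)\eps r-o(r),
\]
with $C$ independent of $K,\eps,n$. Choose $K$ large, then $\eps$ small, then $n$ large. The last inequality then contradicts $S(nT)\in\CG_0$. So \eqref{eq-flux} holds for this $\CN$ and $n$.

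Class $i$ arrivals have rate at least $cr$, and the total rate is at most $Cr$. By the balance equations, any set of states has at most $C$ times the stationary probability of its image under one such arrival. Hence $\BP\{S\in\CN_0\}\le2nC^{\lceil K\eps r\rceil}e^{-c_1r}$. For small $\eps$ this is at most $e^{-c_1r/2}$.
\end{proof}

\section{Critically loaded system in the Halfin--Whitt regime}\label{sec-hw}

\begin{theorem}\label{th-hw}
In the Halfin--Whitt regime, suppose that $A_c$ is unstable. Then there are $0<c<C$ such that
\[
\BP\{cr\le W\le Cr\}\to1,\qquad cr\le\BE|Q|\le Cr .
\]
\end{theorem}

In particular, $|Y|$ is of order $r$ with probability tending to one. By Little's law, the mean waiting time is bounded away from zero and infinity. The theorem applies, for instance, to the five-class example in \cite[Section 5]{SY}, with any pool sizes and any critical arrival rates satisfying \eqref{eq-crp}.

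The idea is as follows. A system with small workload must stay near equilibrium, so idleness must cancel the noise in an unstable direction. But there is little idleness, and we show that on suitable events it is almost determined by the initial state. Lemma \ref{lem-noise} then gives a contradiction.

\subsection{Two deterministic lemmas}

\begin{lemma}\label{lem-local}
For all $\Lambda,\eps>0$ there is $w_0>0$ with the following property. Let $y_{ij}$ and $q_i\ge0$ be bounded $\Lambda$-Lipschitz functions on $\BR$ such that, almost everywhere,
\begin{equation}\label{eq-path}
\sum_iy_{ij}=0,\qquad\dot q_i+\sum_j(\dot y_{ij}+\mu_{ij}y_{ij})=0 .
\end{equation}
Then $w=\sum_i\nu_i(q_i+\sum_jy_{ij})$ is constant. If $w\le w_0$, then $\sup_t|y(t)|\le\eps$.
\end{lemma}

\begin{proof}
Constancy of $w$ follows from $\nu_i\mu_{ij}=a_j$. On the tree we can choose polynomials $P_i,P_j$, all of whose roots are negative, with
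\[
P_i(s)(s+\mu_{ij})=P_j(s),\qquad P_i(0)=\nu_i .
\]
Indeed, solve these relations outward from one vertex and clear denominators. Write $\partial=d/dt$, in the sense of distributions. Applying $P_i(\partial)$ to the second equation in \eqref{eq-path} and summing over $i$ gives $\partial\sum_iP_i(\partial)q_i=0$.

Let $P(s)=(1+s)\prod_iP_i(s)$, and let $k_i$ have Laplace transform $P_i/P$. It is a positive multiple of a convolution of exponential densities, so it is continuous and positive on $(0,\infty)$. The function $\phi=\sum_ik_i*q_i$ is bounded on $\BR$ and solves $\partial P(\partial)\phi=0$. Hence it is constant.

Let $\bar q,\bar y$ be limits of the averages of $q,y$ over $[0,T]$, along some sequence $T\to\infty$. By \eqref{eq-path} and leaf elimination, $\bar y=0$. So $w=\nu^\dagger\bar q=P(0)\phi$. Evaluating $\phi$ at $t+1$ gives $w\ge c\int_{t-1}^tq_i$ for all $i$ and $t$. By the Lipschitz bound, $\sup|q|$ is as small as we wish if $w_0$ is small.

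It remains to show that $\sup|y|\le C\sup|q|$. Root the tree and work upward from the leaves. If the lower end of an edge $e$ is a pool, the first equation in \eqref{eq-path} expresses $y_e$ through lower edges. If it is a class $i$, then $x_i=q_i+\sum_jy_{ij}$ satisfies
\[
\dot x_i+\mu_ex_i=\mu_eq_i+\sum_j(\mu_e-\mu_{ij})y_{ij}.
\]
Only lower edges occur on the right. Since $x_i$ is bounded on $\BR$, we get $\sup|x_i|\le C\sup|q|$, and hence the same bound for $y_e$.
\end{proof}

Now $\xi=\one^\dagger Y$. Let $A=A_u+b\one^\dagger=A_u\pi$. It has the same eigenvalues as $A_c$, and $\nu^\dagger A=0$. With a hat denoting division by $\sqrt r$, equation \eqref{eq-Y} reads
\begin{equation}\label{eq-hatY}
d\hat Y=(l+A\hat Y+b\,\hat\xi^-+\hat H)\,dt+d\hat\CM .
\end{equation}
For $x\in\BR^I$ put $\varphi_x(t)=\one^\dagger e^{At}x$.

\begin{lemma}\label{lem-thin}
For all $L,R,\eta>0$ there is $K$ such that, if $|\nu^\dagger x|\ge K$ and $\int_0^L\varphi_x^-\le R$, then the set $\{t\in[0,L]:\varphi_x(t)\le R\}$ has measure at most $\eta$.
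\end{lemma}

\begin{proof}
The subspace $\mathcal K=\{x:\varphi_x\equiv0\}$ is $A$-invariant and orthogonal to $\one$, so $A=A_u$ on it. Since $A_u$ is nonsingular, $A\mathcal K=\mathcal K$, and therefore $\nu^\dagger$ vanishes on $\mathcal K$. The functions $\varphi_x$ are analytic and form a finite-dimensional space. It follows that $|\nu^\dagger x|\le C\|\varphi_x\|$, where the norm is the supremum over $[0,L]$.

Take any sequence $x_n$ with $|\nu^\dagger x_n|\to\infty$ and $\int_0^L\varphi_{x_n}^-\le R$. Along a subsequence, $\varphi_{x_n}/\|\varphi_{x_n}\|$ converges uniformly to a nonzero, nonnegative analytic function. This function has finitely many zeros in $[0,L]$, and $\varphi_{x_n}\to\infty$ at every other point. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th-hw}}

The upper bounds follow from Lemma \ref{lem-upper}, because $|Q|\le C(W+Cr)$. The same lemma gives $\BE\hat Z=\vartheta$, and we note that $\xi^-\le CZ$. The relations $\BE\CL Y=0$ and $\BE Z=O(\sqrt r)$ give $\BE\Psi=r\psi^*+O(\sqrt r)$, by leaf elimination. So $\BE\nu^\dagger Q=\BE W+O(\sqrt r)$. Since $W\ge-Cr$, it remains to prove that $\BP\{W\le cr\}\to0$ for some $c>0$.

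Choose $\Lambda$ so that the total transition rate is at most $\Lambda r$. Take $w_0$ from Lemma \ref{lem-local}, with $\eps=\eps_0/2$. Suppose, for a contradiction, that along a subsequence
\begin{equation}\label{eq-contra}
\BP\{W\le w_0r/2\}\ge p>0 .
\end{equation}

\emph{Step 1: Small workload keeps the system near equilibrium.} Let $T_r=\log^2r$. Let $\Omega$ be the event that the following hold on $[-2T_r,2T_r]$: $\int Z\,dt\le r^{5/8}$; $|\CM|\le r^{5/8}$; and each subinterval of length $t$ contains at most $\Lambda rt+r^{5/8}$ transitions. By Markov's inequality, \eqref{eq-mart} and Poisson bounds, $\BP(\Omega)\to1$.

For large $r$, on $\Omega\cap\{W(0)\le w_0r\}$ we have $D(t)\le\eps_0r$ for all $|t|\le T_r$. If not, choose sample paths and times $t_r$ at which this fails. By \eqref{eq-work}, $W\le w_0r+o(r)$ on $[-2T_r,2T_r]$, so $Q/r$ is bounded there. A subsequence of the paths $(\Psi/r-\psi^*,Q/r)(t_r+\cdot)$ then converges locally uniformly. Its limit is a bounded $\Lambda$-Lipschitz solution of \eqref{eq-path} with $w\le w_0$ and $|y(0)|\ge\eps_0$. This contradicts Lemma \ref{lem-local}.

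Apply Lemma \ref{lem-ssc} from time $-T_r$, when $\Delta\le Cr$. After removing from $\Omega$ an event of probability $o(1)$, we have
\begin{equation}\label{eq-good}
\Delta\le\log^2r\ \text{ and }\ |Y|\le Cr\ \text{ throughout }[0,T_r],\quad\text{on }\Omega\cap\{W(0)\le w_0r\}.
\end{equation}
Let $v^\dagger A=sv^\dagger$, with $v\neq0$ and $\gamma=\Real s>0$, and define $N$ by \eqref{eq-N}. Multiply \eqref{eq-hatY} by $e^{-st}v^\dagger$ and integrate over $[0,T_r]$. On the event in \eqref{eq-good} we obtain
\begin{equation}\label{eq-cancel}
N(T_r)=-v^\dagger\hat Y(0)-\frac{v^\dagger l}s-v^\dagger b\int_0^{T_r}e^{-st}\hat\xi^-(t)\,dt+o(1).
\end{equation}

\emph{Step 2: States with large $|\hat W|$ and little subsequent idleness.} We claim that there is $C_2$ with the following property. For every $K>0$, along some subsequence, there are functions $g=g_r(S(0))$ with values in $[0,1]$ and $\liminf\BE g>0$, which vanish unless $|\hat W(0)|\ge K$ and $W(0)\le w_0r$, and which satisfy
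\begin{equation}\label{eq-weight}
\BE\Bigl[g\,1_\Omega\int_0^t\hat Z\,du\Bigr]\le C_2(1+t)\,\BE g,\qquad0\le t\le T_r .
\end{equation}
The point is that $C_2$ does not depend on $K$.

If $\inf_K\limsup_r\BP\{\hat W\le-K\}>0$, take $g=1\{\hat W(0)\le-K\}$ and use $\BE\hat Z=\vartheta$. Otherwise, by \eqref{eq-contra}, there is $R_0$ with $\BP\{-R_0\le\hat W\le w_0\sqrt r/2\}\ge p/2$ along our subsequence. We first show that some of this mass lies above $K$. Let $f$ be smooth and nondecreasing, equal to $e^{\theta w}$ for $w\le K$ and constant for $w\ge K+1$. By \eqref{eq-work} and Taylor's formula,
\[
\CL f(\hat W)\ge-\vartheta f'(\hat W)+\varsigma f''(\hat W)-o(1),
\]
where $\varsigma$ depends on the state and satisfies $c\le\varsigma\le C$. Take $\theta$ large. As $\BE\CL f(\hat W)=0$, we get
\[
e^{-\theta R_0}\BP\{-R_0\le\hat W\le K\}\le C_K\BP\{K<\hat W<K+1\}+o(1),
\]
with $C_K$ depending on $K$. Hence $\liminf\BP\{K\le\hat W\le w_0\sqrt r/2\}>0$.

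Let $\chi:\BR\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,w_0/2]$ and to $0$ on $[w_0,\infty)$. Put
\[
g=1\{\hat W(0)\ge K\}\,\chi(W(0)/r),\qquad F(w)=\int_K^{w\vee K}\chi(u/\sqrt r)\,du .
\]
Then $\liminf\BE g>0$. The function $F$ is bounded and nondecreasing, and for all $w,d$,
\[
F(w+d)-F(w)\ge1\{w\ge K\}\,\chi(w/\sqrt r)\,d-Cd^2/\sqrt r .
\]
By \eqref{eq-work},
\[
\hat W(t)-\hat W(0)\ge\Theta:=\Bigl(r^{1/8}\wedge\int_0^t\hat Z\,du\Bigr)-\vartheta t+\nu^\dagger\hat\CM(t).
\]
For $t\le T_r$ we have $\BE\Theta^2\le Cr^{1/4}$. By stationarity,
\[
0=\BE[F(\hat W(t))-F(\hat W(0))]\ge\BE[g\Theta]-Cr^{-1/4}.
\]
Now $\BE[g\hat\CM(t)]=0$, and $\int_0^t\hat Z\,du\le r^{1/8}$ on $\Omega$. This gives \eqref{eq-weight} with $C_2=1+\vartheta$.

\emph{Step 3: The idleness cannot cancel the noise.} Let $\BP^g$ have density $g/\BE g$ with respect to $\BP$. For $t\ge0$ it is the law of the same Markov chain, with a different initial distribution. For each fixed $K$ the density is bounded, so $\BP^g(\Omega)\to1$. We choose constants $\eta,L,R,K$, in this order.

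By Lemma \ref{lem-noise}, choose $\eta$ with $\kappa(3\eta)<1/2$. By \eqref{eq-weight} and Markov's inequality, there is $L$, independent of $K$, such that with $\BP^g$-probability at least $0.9-o(1)$,
\begin{equation}\label{eq-tail}
|v^\dagger b|\int_L^{T_r}e^{-\gamma t}\hat\xi^-\,dt\le\eta .
\end{equation}
Let $\varphi=\varphi_{\hat Y(0)}$, which is determined by $S(0)$. On the event in \eqref{eq-good}, equation \eqref{eq-hatY} gives
\[
\sup_{[0,L]}|\hat\xi-\varphi|\le C_L\Bigl(1+\int_0^L\hat\xi^-\,dt+\sup_{[0,L]}|\hat\CM|\Bigr).
\]
By \eqref{eq-weight} and \eqref{eq-mart} there is $R$, independent of $K$, such that with $\BP^g$-probability at least $0.9-o(1)$,
\[
\sup_{[0,L]}|\hat\xi-\varphi|\le R,\qquad\int_0^L\varphi^-\,dt\le R .
\]
On this event $|\hat\xi^--\varphi^-|\le R\,1\{\varphi\le R\}$ on $[0,L]$. Since $|\nu^\dagger\hat Y(0)|\ge K$, Lemma \ref{lem-thin} lets us choose $K$ so that, on the same event,
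\begin{equation}\label{eq-head}
|v^\dagger b|\int_0^L|\hat\xi^--\varphi^-|\,dt\le\eta .
\end{equation}
Finally, $N(\infty)-N(T_r)\to0$ in probability. By \eqref{eq-cancel}, \eqref{eq-tail} and \eqref{eq-head}, with $\BP^g$-probability at least $0.8-o(1)$ the variable $N(\infty)$ lies within $3\eta$ of
\[
-v^\dagger\hat Y(0)-\frac{v^\dagger l}s-v^\dagger b\int_0^Le^{-st}\varphi^-(t)\,dt .
\]
This is a function of $S(0)$, so the probability is at most $\kappa(3\eta)<1/2$. The contradiction shows that \eqref{eq-contra} is impossible. \qed

\end{document}
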